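\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[margin=29mm]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cp}{C_+(N)}

\allowdisplaybreaks[1]
\title[An elementary proof of the Hardy transition]{The Hardy transition on the positive integer lattice:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lizama recently proved that the best Hardy constant on the positive integer lattice equals its continuous counterpart in dimensions one and two, is smaller in all higher dimensions, and lies strictly between $12$ and $49/4$ in dimension three. We give a short proof of all these statements that uses no spectral theory, Sobolev spaces or cutoff functions. For the strict decrease we write down one test function in each dimension and estimate its energy by a one-variable integral. For the three-dimensional lower bound we choose a vector field that reduces the inequality to comparing the coefficients of two polynomials in one variable. Each strict inequality is obtained with an explicit margin. In particular, the three-dimensional constant lies between $12.032$ and $12.235$.
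\end{abstract}

\maketitle

\section{Introduction}

A Hardy inequality bounds the mass of a function, weighted by the inverse square of the distance to the origin, in terms of its energy. The inequality makes sense both for derivatives and for nearest-neighbour differences, and the two best constants may or may not coincide. On the full integer lattice they coincide in dimensions three to eight and differ in all higher dimensions \cite{AlpayEarly,LizamaEarly,Alpay}.

Lizama \cite{Lizama} showed that the change occurs between dimensions two and three when the functions are required to vanish on every coordinate hyperplane. The purpose of this paper is to prove that theorem by elementary means. We use sine series, the Cauchy--Schwarz inequality and integration by parts on an interval, and we assume no result from \cite{Lizama}.

\subsection{The problem and the main theorem}

Let $\N=\{1,2,\ldots\}$ and $N\geq1$. For a function $u$ on $\N^N$, taken to be zero when some coordinate is zero, put
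\begin{equation}\label{eq:forms}
 \mathcal E_+(u)=\sum_{n\in\N^N}\sum_{j=1}^N|u(n)-u(n-e_j)|^2,
 \qquad
 \mathcal D_+(u)=\sum_{n\in\N^N}\frac{|u(n)|^2}{|n|^2}.
\end{equation}
Here $e_1,\ldots,e_N$ is the standard basis and $|n|$ is the Euclidean norm. The constants to be compared are
\begin{equation}\label{eq:constants}
 \Cp=\inf_u\frac{\mathcal E_+(u)}{\mathcal D_+(u)},
 \qquad
 A_N=\frac{(3N-2)^2}{4},
\end{equation}
where $u$ ranges over the nonzero functions of finite support. The number $A_N$ is the best Hardy constant of the cone $(0,\infty)^N$ \cite{SuYang}, although the proof will not use this fact.

The following statement is \cite[Theorem~1.1]{Lizama}, with a margin added to each strict inequality.

\begin{theorem}\label{thm:main}
One has $C_+(1)=1/4$, $C_+(2)=4$ and
\begin{equation}\label{eq:gap}
 \Cp\leq A_N-\left(\frac{3N}{8}-1\right)^2<A_N\qquad(N\geq3).
\end{equation}
Moreover,
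\begin{equation}\label{eq:three}
 12+\frac4{125}\leq C_+(3)\leq\frac{49}{4}-\frac1{64}.
\end{equation}
Thus $12<C_+(3)<49/4$, and $\Cp=A_N$ if and only if $N\in\{1,2\}$.
\end{theorem}

\subsection{The mechanism of the proof}

As in \cite{Lizama}, the sine transform turns the problem into a Hardy inequality on a cube, with weight $1/S$, where $S=\sum_j\sin^2x_j$. We then complete a square with a vector field $X$. This bounds the energy below by the potential $V=\operatorname{div}X-|X|^2$, with equality at a positive function $v$ if $X=-\nabla\log v$. Two choices of $X$ prove the theorem.

The first choice comes from the functions $S^{-k/2}\prod_j\sin2x_j$, which have finite energy for $k<3N/2-1$. The critical exponent settles dimensions one and two. The exponent $k=9N/8$ is subcritical exactly when $N\geq3$, and the corresponding function gives \eqref{eq:gap} directly.

The second choice, used in dimension three, has a denominator of the form $\sum_j\psi(\sin^2x_j)$. We select $\psi$ so that the constant terms in $V$ cancel. The Cauchy--Schwarz inequality then separates the three variables, and it remains only to observe that one polynomial has nonnegative coefficients.

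\subsection{Related work and contribution}

Fourier series were used to transfer lattice Hardy inequalities to a torus by Kapitanski and Laptev \cite{KapitanskiLaptev} and by Gupta \cite{Gupta}. Completing a square with a vector field is a classical method; see \cite[Section~4]{BFT}, and \cite{Gupta,HuangYe} for its use on the torus. Alpay \cite{AlpayEarly,Alpay} works with a discrete version on the full lattice and exploits the fact that the field need not be a gradient. We use the same freedom on the cube. A later paper of Lizama \cite{LizamaProduct} determines the large-dimensional behaviour of the constants on products of lines and half-lines, and quotes the present classification from \cite{Lizama}.

Our closest source is \cite{Lizama} itself. We take from it the formulation on a cube, the coordinates $\sin^2x_j$, the power functions with their potentials, and the sign argument in dimensions one and two. The inequality in Lemma~\ref{lem:average} is also known: it follows from the tangential identity in \cite[Lemma~3.5]{Lizama}.

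The argument is simpler in three places, of which the main one is the bound $C_+(3)>12$. In \cite[Sections~4 and~5]{Lizama}, a supersolution at the coefficient $12$ is verified through the second and third moments of three variables. Strictness is then obtained by pairing it with a positive minimizer. The construction of that minimizer uses the strict upper bound, the bottom of the essential spectrum, elliptic regularity and the strong maximum principle. Proposition~\ref{prop:three} replaces this whole chain by a calculation in one variable. Next, the subcritical exponent removes the logarithmic cutoffs of \cite[Lemma~3.3]{Lizama}, and a comparison on an interval removes the singular tangential integration by parts. Finally, we prove the duality by two applications of Cauchy--Schwarz, so the Hardy inequality on the cone is no longer needed. The spectral statements of \cite[Theorem~1.2]{Lizama} are of separate interest; we neither use nor reprove them.

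Section~\ref{sec:cube} passes to the cube and completes the square. Section~\ref{sec:powers} proves the classification, and Section~\ref{sec:three} proves the lower bound in dimension three. Section~\ref{sec:further} records what remains undetermined.

\section{A formulation on a cube}\label{sec:cube}

Both forms in \eqref{eq:forms} split over real and imaginary parts, so all functions will be real. On $\Omega=(0,\pi/2)^N$ we write
\[
 q_j=\sin^2x_j,\qquad S=\sum_{j=1}^Nq_j,\qquad
 E[v]=\int_\Omega|\nabla v|^2\dd x,\qquad
 W[v]=\int_\Omega\frac{v^2}{S}\dd x.
\]
Call $v\in C^1(\Omega)$ \emph{admissible} if $0<W[v]<\infty$ and if, for each $j$ and each fixed value of the other coordinates,
\begin{equation}\label{eq:ends}
 \frac{v^2}{\sin2x_j}\longrightarrow0
 \qquad\text{as }x_j\to0\text{ and as }x_j\to\pi/2.
\end{equation}
Since $S\leq N$, admissible functions belong to $L^2(\Omega)$.

\subsection{Sine transform and duality}

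The formula
\[
 \widehat u(x)=\left(\frac4\pi\right)^{N/2}\sum_{n\in\N^N}u(n)\prod_{j=1}^N\sin2n_jx_j
\]
defines a unitary map of $\ell^2(\N^N)$ onto $L^2(\Omega)$. If $u\ne0$ has finite support, then $\widehat u$ is admissible, because $\widehat u=O(\sin2x_j)$ and $\sin^22x_j\leq4S$ for each $j$.

Summation by parts gives
$\mathcal E_+(u)=\sum_{n,j}u(n)\bigl(2u(n)-u(n+e_j)-u(n-e_j)\bigr)$. Since
\[
 2\sin2mt-\sin2(m+1)t-\sin2(m-1)t=4\sin^2t\,\sin2mt,
\]
it follows that
\begin{equation}\label{eq:symbol}
 \mathcal E_+(u)=4\int_\Omega S\,\widehat u^{\,2}\dd x.
\end{equation}
The forms involved are bounded on $\ell^2$. Hence \eqref{eq:symbol} and the inequality $\mathcal E_+\geq\Cp\mathcal D_+$ extend from finitely supported functions to all of $\ell^2$.

Now let $v=\widehat w$ be admissible, with $E[v]<\infty$. Integration by parts in $x_j$ shows that $\partial_{x_j}v$ has the coefficients $2n_jw(n)$ in the orthonormal system obtained by replacing $\sin2n_jx_j$ with $\cos2n_jx_j$. By Bessel's inequality,
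\begin{equation}\label{eq:bessel}
 4\sum_n|n|^2w(n)^2\leq E[v],
\end{equation}
and equality holds if $w$ has finite support.

These two formulas give the version of \cite[Proposition~2.2]{Lizama} that we need.

\begin{proposition}\label{prop:duality}
The constant $\Cp$ is the infimum of $E[v]/W[v]$ over all admissible $v$.
\end{proposition}

\begin{proof}
Let $u\ne0$ have finite support, and put $w(n)=u(n)/|n|^2$ and $v=\widehat w$. Then $E[v]=4\mathcal D_+(u)$, and Cauchy--Schwarz gives
\[
 \mathcal D_+(u)^2=\left(\int_\Omega\widehat u\,v\dd x\right)^2
 \leq\frac14\,\mathcal E_+(u)\,W[v].
\]
Thus $E[v]/W[v]\leq\mathcal E_+(u)/\mathcal D_+(u)$, and the infimum is at most $\Cp$.

Conversely, let $v=\widehat w$ be admissible, with $E[v]<\infty$. For $\varepsilon>0$ define $u\in\ell^2$ by $\widehat u=v/(S+\varepsilon)$, and set
\[
 I=\int_\Omega\frac{v^2}{S+\varepsilon}\dd x=\sum_nu(n)w(n)>0.
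\]
Cauchy--Schwarz and \eqref{eq:bessel} give $4I^2\leq\mathcal D_+(u)E[v]$, while \eqref{eq:symbol} gives $\Cp\mathcal D_+(u)\leq\mathcal E_+(u)\leq4I$. Hence $\Cp I\leq E[v]$. Letting $\varepsilon\downarrow0$, we obtain $\Cp W[v]\leq E[v]$.
\end{proof}

\subsection{Completing the square}

All our bounds, upper and lower, come from the next identity.

\begin{lemma}\label{lem:square}
Let $\phi_1,\ldots,\phi_N$ be $C^1$ functions of $q\in(0,1)^N$ such that $S\phi_j$ and $S^2\partial_{q_j}\phi_j$ are bounded. Put $X_j=-2\cot2x_j+\frac12\phi_j\sin2x_j$ and
\begin{equation}\label{eq:V}
 V=\sum_{j=1}^N\Bigl[4+3(1-2q_j)\phi_j
      +q_j(1-q_j)\bigl(2\partial_{q_j}\phi_j-\phi_j^2\bigr)\Bigr].
\end{equation}
Then $SV$ is bounded and, for every admissible $v$,
\begin{equation}\label{eq:square}
 E[v]=\int_\Omega Vv^2\dd x+\int_\Omega|\nabla v+Xv|^2\dd x,
\end{equation}
where both sides may be $+\infty$. In particular, $V\geq c/S$ implies $\Cp\geq c$.
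\end{lemma}

\begin{proof}
Since $\mathrm dq_j/\mathrm dx_j=\sin2x_j$,
\begin{align*}
 \partial_{x_j}X_j&=4+4\cot^22x_j+\phi_j\cos2x_j+\tfrac12(\partial_{q_j}\phi_j)\sin^22x_j,\\
 X_j^2&=4\cot^22x_j-2\phi_j\cos2x_j+\tfrac14\phi_j^2\sin^22x_j.
\end{align*}
Here $\cos2x_j=1-2q_j$ and $\sin^22x_j=4q_j(1-q_j)$, so $V_j=\partial_{x_j}X_j-X_j^2$ is the $j$th term of \eqref{eq:V}. The hypotheses and $q_j\leq S\leq N$ show that $SV_j$ and $X_j\sin2x_j$ are bounded.

Integrate the pointwise identity
\[
 (\partial_{x_j}v)^2=V_jv^2+(\partial_{x_j}v+X_jv)^2-\partial_{x_j}(X_jv^2)
\]
over $\varepsilon<x_j<\pi/2-\varepsilon$, and let $\varepsilon\downarrow0$. The boundary terms tend to zero by \eqref{eq:ends}. The integrals of the two squares converge monotonically, and $V_jv^2$ is integrable on almost every such segment because $W[v]<\infty$. Integrating in the other variables and summing over $j$ proves \eqref{eq:square}. The last assertion follows from Proposition~\ref{prop:duality}.
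\end{proof}

\section{Power functions and the dimensional transition}\label{sec:powers}

The classification uses only the choice $\phi_j=k/S$, with $k>0$. We first record its potential, and then take $k$ critical in low dimensions and subcritical in the others.

\subsection{The potential of a power}

Put
\[
 k_N=\frac{3N}{2}-1,\qquad \tau=\frac1{S^2}\sum_{j=1}^Nq_j^2,
\]
so that $A_N=k_N^2$ and $1/N\leq\tau\leq1$. For $\phi_j=k/S$, formula \eqref{eq:V} reads
$V=4N+3k(N-2S)/S-k(k+2)(1/S-\tau)$, that is,
\begin{equation}\label{eq:power-V}
 V=\frac{A_N-(k_N-k)^2}{S}+R_k,\qquad R_k=4N-6k+k(k+2)\tau.
\end{equation}
The corresponding field is $X=-\nabla\log v_k$, where
\[
 v_k=hS^{-k/2},\qquad h=\prod_{j=1}^N\sin2x_j.
\]
Near the origin $h\asymp x_1\cdots x_N$ and $S\asymp|x|^2$. Polar coordinates therefore give
\begin{equation}\label{eq:integrable}
 \int_\Omega h^2S^{-\gamma}\dd x<\infty
 \quad\Longleftrightarrow\quad\gamma<\frac{3N}{2}=k_N+1.
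\end{equation}
In particular, $W[v_k]<\infty$ for $k<k_N$. Condition \eqref{eq:ends} also holds for these $k$. Indeed, if $N\geq2$, then $S$ is bounded below on each segment; if $N=1$, then $v_k^2/\sin2x=2\cos x\,(\sin x)^{1-2k}$ and $k<1/2$. Thus $v_k$ is admissible. The last integral in \eqref{eq:square} vanishes for $v=v_k$, and Proposition~\ref{prop:duality} yields
\begin{equation}\label{eq:test}
 \Cp\leq\frac{E[v_k]}{W[v_k]}
 =A_N-(k_N-k)^2+\frac1{W[v_k]}\int_\Omega R_kv_k^2\dd x
 \qquad(0<k<k_N).
\end{equation}

\subsection{Dimensions one and two}

In these dimensions the remainder at the critical exponent is nonnegative.

\begin{proposition}\label{prop:low}
If $N\in\{1,2\}$, then $\Cp=A_N$.
\end{proposition}

\begin{proof}
Take $k=k_N$ in \eqref{eq:power-V}. Then $R_k=9/4$ if $N=1$, and $R_k=8\tau-4\geq0$ if $N=2$. Lemma~\ref{lem:square} gives $\Cp\geq A_N$.

For the reverse inequality, let $k\uparrow k_N$ in \eqref{eq:test}. The functions $R_k$ are uniformly bounded and $v_k^2\leq h^2(1+S^{-k_N})$, so the integral stays bounded by \eqref{eq:integrable}. On the other hand, $W[v_k]\to\infty$ by \eqref{eq:integrable} and Fatou's lemma. Hence $\Cp\leq A_N$.
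\end{proof}

\subsection{An average over two coordinates}

For $N\geq3$ we need an upper bound for the mean of $\tau$. We vary two coordinates while keeping their sum fixed, and use the single change of sign familiar from the proof of Chebyshev's integral inequality.

\begin{lemma}\label{lem:average}
If $N\geq2$ and $0<k<k_N$, then
\[
 \int_\Omega\tau v_k^2\dd x\leq\frac5{3N+2}\int_\Omega v_k^2\dd x.
\]
\end{lemma}

\begin{proof}
Expanding the squares and changing variables give, respectively,
\[
 (3N+2)\tau-5=\sum_{i<j}\frac{4(q_i-q_j)^2-(q_i+q_j)^2}{S^2},
 \qquad
 v_k^2\dd x=2^NS^{-k}\prod_{l=1}^N\sqrt{q_l(1-q_l)}\dd q.
\]
Each summand is bounded and the measure is finite. It suffices to show that each summand has a nonpositive integral.

Substitute $q_i=m(1+t)$ and $q_j=m(1-t)$, with Jacobian $2m$. Fix $m\in(0,1)$ and the remaining coordinates; this fixes $S$. The integral in $t$ is then a positive multiple of
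\[
 J=\int_{-1}^1(4t^2-1)\sqrt{1-t^2}\,\omega(t)\dd t,
 \qquad
 \omega(t)=\sqrt{\max\{(1-m)^2-m^2t^2,\,0\}},
\]
where the maximum accounts for the constraints $q_i,q_j<1$. Since $\omega$ is a nonincreasing function of $|t|$, we have $(4t^2-1)\bigl(\omega(t)-\omega(\tfrac12)\bigr)\leq0$. Therefore
\[
 J\leq\omega(\tfrac12)\int_{-1}^1(4t^2-1)\sqrt{1-t^2}\dd t
  =\omega(\tfrac12)\left(4\cdot\frac\pi8-\frac\pi2\right)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:gap} in Theorem~\ref{thm:main}]
Let $N\geq3$ and $k=9N/8$, so that $k_N-k=3N/8-1>0$. By Lemma~\ref{lem:average}, the mean of $R_k$ with respect to $v_k^2\dd x$ is at most
\[
 4N-6k+\frac{5k(k+2)}{3N+2}
 =-\frac{11N}{4}+\frac{45N(9N+16)}{64(3N+2)}
 =\frac{N(368-123N)}{64(3N+2)}<0.
\]
The integral in \eqref{eq:test} is thus negative, and \eqref{eq:gap} follows.
\end{proof}

\section{An explicit lower bound in dimension three}\label{sec:three}

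Let $N=3$. We replace the numerator of $k/S$ by a polynomial in $q_j$, and its denominator by a sum of polynomials in the separate coordinates. The potential then takes a form to which Cauchy--Schwarz applies.

\begin{proposition}\label{prop:three}
One has $C_+(3)\geq12+4/125$.
\end{proposition}

\begin{proof}
Define
\[
 p(t)=22+9t+3t^2,\qquad g(t)=29+17t+10t^2,\qquad \psi(t)=tg(t).
\]
These polynomials are related by
\begin{equation}\label{eq:relation}
 3(1-2t)p+2t(1-t)p'=66-87t-51t^2-30t^3=66-3\psi.
\end{equation}
Take
\[
 \phi_j=\frac{4p(q_j)}{\Psi},\qquad \Psi=\psi(q_1)+\psi(q_2)+\psi(q_3).
\]
Lemma~\ref{lem:square} applies because $\Psi\geq29S$. By \eqref{eq:V} and \eqref{eq:relation},
\[
 V=12+\frac4\Psi\sum_{j=1}^3\bigl(66-3\psi(q_j)\bigr)
   -\frac8{\Psi^2}\sum_{j=1}^3q_j(1-q_j)p(q_j)\bigl(2p(q_j)+\psi'(q_j)\bigr).
\]
The first two terms add up to $792/\Psi=8\Psi^{-2}\sum_j99\,q_jg(q_j)$. Hence
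\begin{equation}\label{eq:separated}
 V=\frac8{\Psi^2}\sum_{j=1}^3q_jH(q_j),\qquad H=99g-(1-t)\,p\,(2p+\psi').
\end{equation}

We compare $H$ with $g^2$. Multiplying out,
\begin{align*}
 H&=99(29+17t+10t^2)-(22-13t-6t^2-3t^3)(73+52t+36t^2)\\
  &=1265+1488t+1312t^2+999t^3+372t^4+108t^5,\\
 g^2&=841+986t+869t^2+340t^3+100t^4,\\
 2H-3g^2&=7+18t+17t^2+978t^3+444t^4+216t^5.
\end{align*}
Each coefficient in the last line is at least $1/125$ times the corresponding coefficient of $g^2$. Thus $8H\geq cg^2$ for $t\geq0$, with $c=12+4/125$. Now \eqref{eq:separated} and Cauchy--Schwarz give
\[
 V\geq c\,\frac{\sum_jq_jg(q_j)^2}{\bigl(\sum_jq_jg(q_j)\bigr)^2}
  \geq\frac{c}{\sum_jq_j}=\frac cS,
\]
and Lemma~\ref{lem:square} yields $C_+(3)\geq c$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:low} gives $C_+(1)=1/4$ and $C_+(2)=4$. Inequality \eqref{eq:gap} was proved in Section~\ref{sec:powers}, and its case $N=3$ is the upper bound in \eqref{eq:three}. The lower bound is Proposition~\ref{prop:three}.
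\end{proof}

The polynomials can be found as follows. For any $p=p_0+p_1t+p_2t^2$, the cancellation in \eqref{eq:separated} occurs if $\psi$ is defined by equating the left side of \eqref{eq:relation} to $3p_0-3\psi$. Near the origin $\phi_j$ then behaves like $k/S$, with $k=12p_0/(6p_0-5p_1)$, and $SV$ tends to $k(7-k)$. This limit exceeds $12$ exactly when $2/5<p_1/p_0<3/5$. We took the ratio $9/22$, just above $2/5$, and chose $p_2$ to make the coefficients of $t$ and $t^2$ in $2H-3g^2$ positive as well.

\section{Further problems}\label{sec:further}

Neither bound in \eqref{eq:three} has been optimized, and the value of $C_+(3)$, asked for in \cite{Lizama}, is still unknown. The margin in \eqref{eq:gap} is intended for small dimensions; the sharp growth of $\Cp$ is determined in \cite{LizamaProduct}. It would be interesting to know whether fields like the one in Section~\ref{sec:three} can decide the comparison on the low-dimensional products of lines and half-lines left open there.

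\section*{Data availability}
The paper uses no data. Every calculation needed for the proof appears in the text.

\begin{thebibliography}{99}

\bibitem{AlpayEarly}
N. Alpay,
\emph{The sharp discrete Hardy inequality on $\mathbb Z^3$},
preprint (2026), \href{https://arxiv.org/abs/2608.25262}{arXiv:2608.25262}.

\bibitem{Alpay}
N. Alpay,
\emph{Sharp discrete Hardy constants in low dimensions},
preprint (2026), \href{https://arxiv.org/abs/2610.05421}{arXiv:2610.05421}.

\bibitem{BFT}
G. Barbatis, S. Filippas and A. Tertikas,
\emph{A unified approach to improved $L^p$ Hardy inequalities with best constants},
Trans. Amer. Math. Soc. \textbf{356} (2004), no.~6, 2169--2196.

\bibitem{Gupta}
S. Gupta,
\emph{Hardy and Rellich inequality on lattices},
Calc. Var. Partial Differential Equations \textbf{62} (2023), article~81.

\bibitem{HuangYe}
X. Huang and D. Ye,
\emph{Asymptotically sharp Hardy--Rellich inequalities on lattices},
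preprint (2026), \href{https://arxiv.org/abs/2607.23057}{arXiv:2607.23057}.

\bibitem{KapitanskiLaptev}
L. Kapitanski and A. Laptev,
\emph{On continuous and discrete Hardy inequalities},
J. Spectr. Theory \textbf{6} (2016), no.~4, 837--858.

\bibitem{LizamaEarly}
C. Lizama,
\emph{Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine},
preprint (2026), \href{https://arxiv.org/abs/2608.30831}{arXiv:2608.30831}.

\bibitem{Lizama}
C. Lizama,
\emph{Hardy inequalities on the positive integer lattice: a dimensional transition},
preprint (2026), \href{https://arxiv.org/abs/2610.32858}{arXiv:2610.32858}.

\bibitem{LizamaProduct}
C. Lizama,
\emph{Hardy transitions on product lattices},
preprint (2026), \href{https://arxiv.org/abs/2611.02206}{arXiv:2611.02206}.

\bibitem{SuYang}
D. Su and Q.-H. Yang,
\emph{On the best constants of Hardy inequality in $\R^{n-k}\times(\R_+)^k$ and related improvements},
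J. Math. Anal. Appl. \textbf{389} (2012), no.~1, 48--53.

\end{thebibliography}
\end{document}
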